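\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Problem}{Problem}

\newcommand{\V}{\mathbf V}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\onto}{\twoheadrightarrow}
\def\inv{^{-1}}
\def\vp{\varphi}

\begin{document}

\title{Varieties of finite solvable groups with the M.~Hall property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E18, 20D10, 20F65, 05C25}
\keywords{profinite group, profinite graph, variety of finite groups, twisted wreath product}

\begin{abstract}
Varieties of finite metanilpotent groups are constructed which are freely indexed, hence Hall, but not arboreous. This answers two questions of Auinger and Bors, as well as the older question whether every Hall variety is arboreous. For varieties of solvable groups all implications between the four properties involved are determined: Hall is equivalent to freely indexed, arboreous is equivalent to locally extensible, and the second pair is strictly stronger than the first. The second equivalence holds for every variety which is not generated by groups with trivial solvable radical.
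\end{abstract}
\maketitle

\section{Introduction}

By a theorem of M.~Hall \cite{Hall}, finitely generated subgroups of a free group $F$ are closed in the profinite topology, and by a theorem of Ribes and Zalesski\u\i\ \cite{RZ} so are their finite products. Both statements have a version for the pro-$\V$ topology, where $\V$ is a variety or a formation of finite groups. Those $\V$ for which the first one holds are called \emph{Hall}, and those for which the second one holds are called \emph{arboreous}. Auinger and Steinberg \cite{AS1} and Auinger \cite{Au} described both properties by the geometry of the Cayley graphs of the free pro-$\V$ groups. Two algebraic conditions accompany them. One is to be \emph{locally extensible}, which implies arboreous. The other is to be \emph{freely indexed}, that is, to obey the Schreier formula \cite{LvdD}, which implies Hall. The four properties coincide for varieties of supersolvable groups \cite{AS3}; see also \cite{Sh}. Auinger and Bors \cite{AB} were the first to separate some of them. They found arboreous formations which are not freely indexed, and solvable formations which are arboreous and freely indexed without being locally extensible. Their examples are not varieties, and all of them are arboreous. Thus it remained open whether any two of the four properties differ for varieties. It also remained open whether Hall, or at least freely indexed, implies arboreous, even for arbitrary profinite topologies on $F$ \cite[Problems 3 and 4]{AB}. For varieties, the question whether Hall implies arboreous goes back to \cite{AS1,AS2,AS3}.

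We answer these questions and settle the solvable case completely. Let $p\ne q$ be primes. Let $\V_{p,q}$ consist of the finite groups $G$ having a normal $q$-subgroup $O$, with $G/O$ a $p$-group, such that
\[
[C_O(x^p),x]\ \text{ is abelian for every $p$-element }x\in G.
\]
We show that $\V_{p,q}$ is a variety which is freely indexed and Hall, but neither arboreous nor locally extensible (Theorem \ref{example}). On every free group of finite rank at least two it defines a Hausdorff topology in which Hall's theorem holds, while some product of two finitely generated closed subgroups is not closed (Corollary \ref{topology}). We also show that this is the only way in which the four properties can disagree for a variety of solvable groups (Theorems \ref{Hall thm} and \ref{arboreous thm}). For such varieties, therefore,
\[
\text{locally extensible}\iff\text{arboreous}\ \Longrightarrow\ \text{Hall}\iff\text{freely indexed},
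\]
and the middle arrow cannot be reversed. In particular, the solvable formations of \cite{AB} have no counterpart among varieties. The equivalence on the left is proved for every variety, solvable or not, that is not generated by groups with trivial solvable radical.

The two pairs of properties correspond to two kinds of wreath products. An arboreous solvable variety contains an ordinary wreath product $C_p\wr G$ over each of its members $G$, whereas a Hall variety needs only a twisted one. Section \ref{preliminaries} fixes the terminology, and Section \ref{wreath} deals with these two constructions. The two equivalences are proved in Section \ref{solvable}. The varieties $\V_{p,q}$ are treated in Section \ref{metanilpotent}, where we rely on a phenomenon in the representation theory of $p$-groups discovered by Scoppola \cite{Sc}.

\section{Preliminaries}\label{preliminaries}

A \emph{variety} is a class of finite groups closed under subgroups, quotients and finite direct products. All varieties are assumed to contain a non-trivial group. A variety is \emph{solvable} if all its members are. We write $d(G)$ for the least number of generators of $G$. Standard facts on finite groups, such as P.~Hall's theorems, Clifford's theorem and coprime action, can be found in \cite{Hu}.

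\subsection{Cayley graphs and constellations}
Our terminology is that of \cite{AB}. Let $A$ be a finite alphabet and $F(A)$ the free group on $A$. An \emph{$A$-generated group} is a group $G$ together with an epimorphism $F(A)\onto G$, written $w\mapsto[w]_G$. Between $A$-generated groups, $H\onto G$ denotes the morphism $[w]_H\mapsto[w]_G$, if it exists. The Cayley graph $\Gamma(G)$ has vertex set $G$ and, for $g\in G$ and $a\in A$, an edge $(g,a)$ from $g$ to $g[a]_G$, which may be traversed in both directions. A word labels a unique path from any given vertex. If this path lies in some subgraph, then so does the path labeled by the reduced form of the word.

A \emph{constellation} in $\Gamma(G)$ is a triple $(\Xi,g,\Theta)$ in which $\Xi$ and $\Theta$ are connected subgraphs, and $1$ and $g$ are vertices lying in different components of $\Xi\cap\Theta$. An $A$-generated group $H$ \emph{dissolves} it if $[u]_H\ne[v]_H$ whenever $u$ labels a path $1\to g$ in $\Xi$ and $v$ labels a path $1\to g$ in $\Theta$. Suppose that $H\onto G$. Then $H$ is a \emph{dissolver} of $G$ if it dissolves all constellations in $\Gamma(G)$. It is a \emph{weak dissolver} of $G$ if $[w]_H\ne[a]_H$ whenever $a\in A$ and $w$ labels a path $1\to[a]_G$ in $\Gamma(G)$ which does not traverse $(1,a)$ in either direction.

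\subsection{Four properties of a variety}
For a finite simple group $S$, let $G^{A,S}$ be the largest $A$-generated extension of $G$ whose kernel is a direct power of $S$. The group $G^{A,C_p}$ embeds in $\FF_p[G]^{|A|}\rtimes G$ \cite[Section 2.3]{AB}.

\begin{Def}[{\cite[Definition 3.8]{AB}}]
A variety $\V$ is
\begin{enumerate}
\item \emph{locally extensible} if $G^{A,S}\in\V$ for some finite simple group $S$,
\item \emph{freely indexed} if there is an $A$-generated $H\in\V$ with $H\onto G$ and $d(\ker(H\onto G))=|G|(|A|-1)+1$,
\item \emph{arboreous} if $G$ has a dissolver in $\V$,
\item \emph{Hall} if $G$ has a weak dissolver in $\V$,
\end{enumerate}
where each condition is required for all finite $A$ with $|A|\ge2$ and all $A$-generated $G\in\V$.
\end{Def}

A finitely generated subgroup of $F(A)$ is \emph{$\V$-extendible} \cite{MSW} if its Stallings graph embeds in a finite Schreier graph whose transition group lies in $\V$. The following results are due to \cite{AS1,AS3,Au}; see \cite[Section 3.3 and Theorems 3.14, 3.15]{AB}, where the Hall property and tree-likeness of a profinite graph are also discussed.

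\begin{Thm}\label{known}
Let $\V$ be a variety.
\begin{enumerate}
\item If $\V$ is locally extensible, then it is arboreous and freely indexed. Each of the latter two properties implies that $\V$ is Hall.
\item If $\V$ is Hall, then the free pro-$\V$ groups of finite rank at least two have Cayley graphs with the Hall property. If $\V$ is freely indexed, then their open subgroups satisfy the Schreier formula.
\item Let $F=F(A)$, $|A|\ge 2$, be residually $\V$, and let $\Gamma$ be the Cayley graph of its pro-$\V$ completion. Then $\Gamma$ has the Hall property if and only if all $\V$-extendible subgroups of $F$ are pro-$\V$ closed. It is tree-like if and only if all products of two $\V$-extendible subgroups are pro-$\V$ closed.
\end{enumerate}
\end{Thm}

\subsection{Modules and affine actions}
Modules are finite left modules, and $M^X$ is the set of vectors of $M$ fixed by $X$. A \emph{derivation} from a group $R$ to an $\FF_p[R]$-module $M$ is a map $\delta$ with $\delta(rs)=\delta(r)+r\delta(s)$. It defines the \emph{affine action} $r*m=rm+\delta(r)$, in which the stabilizer of $0$ is the set of zeros of $\delta$. A finite $p'$-group $X$ acting affinely on $M$ fixes the barycenter of each orbit. If $M^X=0$ for the underlying linear action, then it has exactly one fixed point. We shall also use the following well-known fact.

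\begin{Lemma}\label{section}
Let $H\in\V$ and let $N'\le N$ be normal subgroups of $H$ with $W=N/N'$ abelian. Then $W\rtimes H\in\V$, where $H$ acts by conjugation.
\end{Lemma}
\begin{proof}
The group $W\rtimes H$ is a quotient of $N\rtimes H$, and $(n,h)\mapsto(nh,h)$ embeds the latter in $H\times H$.
\end{proof}

\section{Wreath products and twisted wreath products}\label{wreath}

In this section $\V$ is an arbitrary variety. We first express local extensibility by wreath products, and then show that a weaker condition already yields the Schreier formula.

\subsection{Extensible groups}
\begin{Def}
A group $G\in\V$ is \emph{extensible} in $\V$ if $C_p\wr G=\FF_p[G]\rtimes G$ belongs to $\V$ for some prime $p$.
\end{Def}

The next lemma is known; compare \cite{AS1,Au}.

\begin{Lemma}\label{le}
The variety $\V$ is locally extensible if and only if all its members are extensible.
\end{Lemma}
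\begin{proof}
The group $G^{A,C_p}$ embeds in a direct power of $C_p\wr G$, which gives one direction. For the other, choose $A$ so that two of its letters have value $1$ in $G$, and let $G^{A,S}\in\V$. Finite simple groups are $2$-generated. Sending the two letters to generators of one coordinate of the base group makes $S\wr G$ an $A$-generated extension of $G$, hence a quotient of $G^{A,S}$. It contains $C_p\wr G$ for every prime $p$ dividing $|S|$.
\end{proof}

A group which is not extensible satisfies a linear relation on every module that the variety provides.

\begin{Lemma}\label{relation}
Suppose that $G\in\V$ is not extensible. Let $L\onto G$ be an epimorphism with kernel $L_0$, and let $W$ be an $\FF_p[L]$-module with $W\rtimes L\in\V$. Then there are $\alpha_g\in\FF_p$ such that
\[
w=\sum_{1\ne g\in G}\alpha_g\,gw\qquad\text{for all }w\in W^{L_0}.
\]
\end{Lemma}
\begin{proof}
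The space $Y=W^{L_0}$ is a $G$-module, and $Y^k\rtimes G\in\V$ for all $k$. If the annihilator of $Y$ in $\FF_p[G]$ were zero, then $\xi\mapsto(\xi y)_{y\in Y}$ would embed $\FF_p[G]$ in a power of $Y$, and $G$ would be extensible. So the annihilator is a non-zero ideal. It therefore contains an element whose coefficient at the identity is $1$.
\end{proof}

\subsection{Twist-extensible groups and the Schreier formula}
\begin{Def}\label{twist}
A group $G\in\V$ is \emph{twist-extensible} in $\V$ if there are an epimorphism $H\onto G$ with kernel $N$, a prime $p$ and a non-zero $\FF_p[N]$-module $M$ such that $(\Ind_N^HM)\rtimes H\in\V$.
\end{Def}

The group $(\Ind_N^HM)\rtimes H$ is a twisted wreath product in the sense of B.~H.~Neumann \cite{Ne}. Taking $N=1$ shows that extensible groups are twist-extensible.

\begin{Prop}\label{twist implies fi}
If all members of $\V$ are twist-extensible, then $\V$ is freely indexed.
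\end{Prop}
\begin{proof}
Let $G\in\V$ be $A$-generated, $F=F(A)$ and $R=\ker(F\onto G)$. Then $R$ is free of rank $r=|G|(|A|-1)+1$. Take $H,N,M$ as in Definition \ref{twist}, put $W=\Ind_N^HM$, and lift $F\onto G$ to a morphism $\theta\colon F\to H$. Via $\theta$, the group $F$ permutes the summands $h\otimes M$ of $W$ transitively, and $R$ is the stabilizer of $M=1\otimes M$. Hence $W\cong\Ind_R^FM$ as an $F$-module.

By Shapiro's lemma \cite[Chapter III]{Br}, restriction to $R$ followed by the projection $\mathrm{pr}\colon W\to M$ induces an isomorphism $H^1(F,W)\to H^1(R,M)$. Inner derivations $R\to M$ extend to inner derivations $F\to W$. Thus every derivation $R\to M$ equals $\mathrm{pr}\circ D|_R$ for some derivation $D\colon F\to W$.

Each of the finitely many derivations $D$ gives a morphism $F\to W\rtimes H$, $f\mapsto(D(f),\theta(f))$. Let $J$ be the intersection of their kernels. Then $F/J\in\V$ and $J\le R$. Moreover, $J$ acts trivially on $M$, and all $|M|^r$ derivations $R\to M$ vanish on $J$, so they factor through $R/J$. A derivation is determined by its values on a generating set, whence $|M|^r\le|M|^{d(R/J)}$. It follows that $d(R/J)=r$.
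\end{proof}

\section{Solvable varieties}\label{solvable}

We now prove the two equivalences announced in the introduction. Both rest on one lemma, which extracts a twisted wreath product from a group that detects a single edge. The lemma uses two copies of a non-extensible group. The induced module is built over the first copy, and the linear relation satisfied by the second copy forces all of that module to occur.

\subsection{From an edge to an induced module}
Let $\V$ be any variety and suppose that $G_0\in\V$ is not extensible. Note that $G_0\neq1$. Put $G=G_1\times G_2$, where $G_1$ and $G_2$ are copies of $G_0$.

Consider a group $H\in\V$ with a morphism $\vp\colon H\to G$, a subgroup $T\le H$ with $\vp(T)=G$, and an element $t\in\ker\vp$. We write
\[
T_0=T\cap\ker\vp,\qquad K(T,t)=\langle T_0,\ sts\inv\mid s\in T\setminus T_0\rangle .
\]
The subgroup generated by $T_0$ and all $T$-conjugates of $t$ is normalized by $T$ and contains $t$, so its product with $T$ is $\langle T,t\rangle$. Consequently
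\begin{equation}\label{kernel}
\langle T,t\rangle\cap\ker\vp=\langle T_0,\ sts\inv\mid s\in T\rangle=\langle K(T,t),t\rangle .
\end{equation}

\begin{Lemma}\label{key}
Assume that $H=\langle T,t\rangle$, that $R=\ker\vp$ is solvable and that $t\notin K(T,t)$. Put $H_1=\vp\inv(G_1)$. Then there are a prime $p$, an irreducible $\FF_p[R]$-module $M$ and a derivation $\delta\colon R\to M$ such that
\begin{enumerate}
\item $\delta$ vanishes on $K(T,t)$, and $\delta(t)\ne0$;
\item $(\Ind_R^{H_1}M)\rtimes H_1\in\V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $U$ be a maximal subgroup of $R$ containing $K(T,t)$. By \eqref{kernel}, $t\notin U$. Since $R$ is solvable, its primitive action on $R/U$ is affine. More precisely, the socle $M$ of the induced permutation group is an abelian chief factor of $R$, of exponent $p$ say, and $R/U$ can be identified with $M$ so that $U$ becomes $0$ and the action is the affine action of a derivation $\delta$. This gives (1).

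For $g\in G$ choose $s_g\in T$ with $\vp(s_g)=g$, and put $t_g=s_gts_g\inv$. We have
\[
W:=\Ind_R^{H_1}M=\bigoplus_{g\in G_1}M_g,\qquad M_g=s_g\otimes M,
\]
and each $M_g$ is an irreducible $R$-module. For $g\in G_1$, the formula $\delta_g(r)=s_g\otimes\delta(s_g\inv rs_g)$ defines a derivation $R\to M_g$. By (1),
\begin{equation}\label{dual basis}
\delta_g(T_0)=0,\qquad\text{and for }h\in G\colon\quad \delta_g(t_h)\ne0\iff h=g .
\end{equation}
Let $D=\sum_{g\in G_1}\delta_g\colon R\to W$, and let $N=C_R(W)$, a normal subgroup of $H_1$. The restriction of $D$ to $N$ is a morphism of groups. For $n\in N$ and $r\in R$ we have $\delta(r\inv nr)=r\inv\delta(n)$. Hence, for $s\in H_1$, the vector $s\otimes\delta(s\inv ns)$ depends only on the coset $sR$. Summing over the cosets gives $D(hnh\inv)=hD(n)$ for all $h\in H_1$. By Lemma \ref{section}, assertion (2) will follow once we know that $D(N)=W$.

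Suppose that $D(N)\ne W$. Then there is an $R$-epimorphism $\psi$ from $W$ to an irreducible module $M'$ with $\psi(D(N))=0$. Fix $g\in G_1$ such that $\psi$ maps $M_g$ isomorphically onto $M'$. The derivation $\varepsilon=\psi\circ D$ vanishes on $N$. By \eqref{dual basis} it also vanishes on $T_0$ and on all $t_h$ with $h\in G\setminus G_1$, whereas $\varepsilon(t_g)\ne0$. In particular, $N\ne R$.

We claim that $\varepsilon$ is inner. Let $X/N$ be the Fitting subgroup of the non-trivial solvable group $R/N$. It is a non-trivial $p'$-group, because $W$ is a faithful semisimple $\FF_p[R/N]$-module. The group $H_1$ normalizes $X$ and permutes the summands of $W$ transitively, so $X$ acts non-trivially on each of them. As $M'\cong M_g$ is irreducible and $X\unlhd R$, we get $(M')^X=0$. The affine action of $R$ on $M'$ defined by $\varepsilon$ factors through $R/N$. So $X$ has exactly one fixed point $v$, which is then fixed by all of $R$. This means that $\varepsilon(r)=v-rv$ for all $r\in R$, as claimed. For the linear action we conclude that
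\begin{equation}\label{vector}
v\in(M')^{T_0},\qquad t_hv=v\ \text{ for }h\in G\setminus G_1,\qquad t_gv\ne v .
\end{equation}

Next we place $v$ in a module on which $G_2$ can act. Conjugation by $s_g$ shows that $M'\cong M_g$ is isomorphic to a chief factor of $R$. Take a chief series of $H$ passing through $R$. Its factors below $R$ are elementary abelian, and they are semisimple $R$-modules by Clifford's theorem. By the Jordan--H\"older theorem, one of them, say $Y$, contains a copy of $M'$ as an $R$-submodule. So we may regard $v$ as an element of $Y^{T_0}$, which is a module for $T/T_0=G$. For $h\in G$, the element $t_h$ fixes $v$ if and only if $t$ fixes $h\inv v$.

By Lemma \ref{section}, $Y\rtimes H\in\V$. Since $G_2$ is not extensible, Lemma \ref{relation} applies to $T\cap\vp\inv(G_2)\onto G_2$ and yields
\[
g\inv v=\sum_{1\ne h\in G_2}\alpha_h\,(gh\inv)\inv v .
\]
None of the elements $gh\inv$ in this sum lies in $G_1$, so by \eqref{vector} every term is fixed by $t$. Hence $t$ fixes $g\inv v$, that is, $t_gv=v$. This contradicts \eqref{vector}.
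\end{proof}

\subsection{Hall varieties}

\begin{Thm}\label{Hall thm}
For a solvable variety $\V$ the following are equivalent:
\begin{enumerate}
\item $\V$ is Hall;
\item every member of $\V$ is twist-extensible;
\item $\V$ is freely indexed.
\end{enumerate}
\end{Thm}
\begin{proof}
In view of Proposition \ref{twist implies fi} and Theorem \ref{known}, only (1)$\Rightarrow$(2) needs proof. Let $G_0\in\V$. We may assume that $G_0$ is not extensible, and we form $G=G_1\times G_2$ as above. Let $G$ be generated by an alphabet $A_0$, and let $C\in\V$ be a group of prime order, generated by a new letter $b$. Then $G\times C$ is generated by $A=A_0\cup\{b\}$ and has a weak dissolver $H\in\V$. Let $\vp$ be the composite $H\onto G\times C\onto G$, let $T$ be the image of $F(A_0)$ in $H$, and put $t=[b]_H$.

Suppose that $t\in K(T,t)$. Then $t=[w]_H$, where $w$ is a product of words $r\in F(A_0)$ with $[r]_G=1$ and of words $sb^{\pm1}s\inv$ with $s\in F(A_0)$ and $[s]_G\ne1$. In $\Gamma(G\times C)$, the word $w$ labels a path from $1$ to $[b]_{G\times C}$. This path uses $b$-edges only at vertices whose $G$-coordinate is not $1$, so it avoids the edge $(1,b)$. This is impossible, since $H$ is a weak dissolver.

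Therefore Lemma \ref{key} applies. Since $H_1/R\cong G_0$, its second assertion says that $G_0$ is twist-extensible.
\end{proof}

\subsection{Arboreous varieties}
Here $\V$ need not be solvable. Let $\Rad(H)$ denote the largest solvable normal subgroup of $H$. Let $\V_0$ be the closure of $\{H\in\V\mid\Rad(H)=1\}$ under subgroups, quotients and finite direct products. If $\V$ is solvable, then $\V_0$ contains only the trivial group.

We use a constellation in which the single edge of the preceding proof is thickened, by attaching a copy of $\Gamma(G)$ to each end. This leaves room to adjust $t$ by means of the conjugacy of Hall subgroups.

\begin{Prop}\label{no dissolver}
Suppose that $G_0\in\V$ is not extensible and that $C\in\V\setminus\V_0$. Let $G=G_0\times G_0$ and $C$ be generated by disjoint alphabets $A_0$ and $B$, respectively. Then the $(A_0\cup B)$-generated group $G\times C$ has no dissolver in $\V$.
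\end{Prop}
\begin{proof}
Assume that $H\in\V$ is a dissolver, and let $\vp$ be the composite $H\onto G\times C\onto G$. Inside the image of $F(A_0)$ in $H$, choose a subgroup $T$ which is minimal subject to $\vp(T)=G$. Then $T_0=T\cap\ker\vp$ lies in the Frattini subgroup of $T$, so $T_0$ is nilpotent.

Let $H_B$ be the image of $F(B)$ in $H$. The group $H_B/(H_B\cap\Rad(H))$ embeds in $H/\Rad(H)$ and so belongs to $\V_0$. Since $C\notin\V_0$, the image of $H_B\cap\Rad(H)$ in $C$ is non-trivial. Choose $\tau\in F(B)$ with
\[
y:=[\tau]_H\in\Rad(H),\qquad c:=[\tau]_C\ne1 .
\]

\emph{The constellation.} Let $\Xi$ be the subgraph of $\Gamma(G\times C)$ spanned by the $A_0$-edges on $G\times\{1,c\}$ and the $B$-edges on $\{1\}\times C$. Let $\Theta$ be obtained from $\Gamma(G\times C)$ by deleting the $B$-edges on $\{1\}\times C$. Clearly $\Xi$ is connected, and $\Theta$ is connected because $G\ne1$. Their intersection has no $B$-edges, so $(\Xi,(1,c),\Theta)$ is a constellation.

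\emph{The choice of $t$.} For $x\in H$ put $E(x)=\langle T_0,xT_0x\inv\rangle$. If $x'\in E(x)x$, then $E(x')\le E(x)$ and $E(x')x'\subseteq E(x)x$. Choose $t\in E(y)y$ with $|E(t)|$ minimal, and put $E=E(t)$. Then $\vp(t)=1$ and
\begin{equation}\label{minimal}
E(et)=E\qquad\text{for all }e\in E .
\end{equation}

Let $R_0=\ker(F(A_0)\onto G)$. We can write $t=[u]_H$, where $u=u_1\cdots u_k\tau$ and each $u_i$ lies in $R_0$ or in $\tau R_0\tau\inv$. The word $u$ labels a path $1\to(1,c)$ in $\Xi$. Moreover, if $u$ or $u\inv$ is read from a vertex with $G$-coordinate $g$, then all $B$-edges on the resulting path have $G$-coordinate $g$.

Suppose that $t\in K(T,t)$. Then $t=[v]_H$, where $v$ is a product of words from $R_0$ and of words $su^{\pm1}s\inv$ with $s\in F(A_0)\setminus R_0$. Each factor has value $1$ in $G$. By the last observation, the path labeled $v$ and starting at $1$ lies in $\Theta$. It ends at $(1,c)$, because $[v]_H=[u]_H$. So $H$ fails to dissolve the constellation, a contradiction. Hence $t\notin K(T,t)$.

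\emph{The affine action.} Put $R=\langle T,t\rangle\cap\ker\vp$. Since $t\in E(y)y\subseteq T_0\Rad(H)$, equation \eqref{kernel} gives $R\le T_0\Rad(H)$, so $R$ is solvable. Apply Lemma \ref{key} to the group $\langle T,t\rangle$, and let $p$, $M$, $\delta$ and $H_1$ be as in that lemma.

We have $M^{T_0}=0$. Indeed, for $0\ne m\in M^{T_0}$ the vector $1\otimes m$ of $\Ind_R^{H_1}M$ would be fixed by $T_0$, and its $G_1$-translates would lie in distinct summands. This is excluded by Lemma \ref{relation}, applied to $T\cap H_1\onto G_1$. Let $S$ be the Hall $p'$-subgroup of the nilpotent group $T_0$. The $p$-group $T_0/S$ acts on $M^S$ without non-zero fixed vectors, so $M^S=0$.

Now let $R$ act affinely on $M$ by means of $\delta$. The group $T_0$ fixes $0$, and $0$ is the only fixed point of $S$. The solvable group $E\le R$ contains the $p'$-subgroups $S$ and $tSt\inv$. By P.~Hall's theorem there is $e\in E$ such that, with $x=et$, the groups $S$ and $xSx\inv$ lie in a common $p'$-subgroup. They therefore have a common fixed point. The only fixed point of $xSx\inv$ is $x*0$, whence $x*0=0$. It follows that $E(x)=\langle T_0,xT_0x\inv\rangle$ fixes $0$. By \eqref{minimal} this group contains $e$. Thus $t=e\inv x$ fixes $0$, contrary to $\delta(t)\ne0$.
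\end{proof}

\begin{Thm}\label{arboreous thm}
Let $\V$ be a variety which is not generated by groups with trivial solvable radical; for instance, let $\V$ be solvable. Then $\V$ is arboreous if and only if it is locally extensible.
\end{Thm}
\begin{proof}
By assumption $\V\ne\V_0$. If $\V$ is arboreous, then all its members are extensible by Proposition \ref{no dissolver}, and Lemma \ref{le} applies. The converse is part of Theorem \ref{known}.
\end{proof}

\section{Metanilpotent varieties}\label{metanilpotent}

Throughout this section $p$ and $q$ are distinct primes. We need a variety in which every group is twist-extensible, while some group is not extensible. The twisting will be done with modules on which many elements have no fixed vectors. This prevents an ordinary wreath product from appearing as a section of the twisted one.

\subsection{$p$-groups acting without fixed vectors}
We claim no novelty for the two statements in this subsection. Proposition \ref{fpf} is a form of Scoppola's theorem that every finite $p$-group is a Frobenius--Wielandt complement \cite{Sc}; see also \cite{BCGS}. Lemma \ref{norm} is a variant of \cite[Proposition 2.3]{MP} by Malestein and Putman. We give short proofs of the precise versions that we use.

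\begin{Lemma}\label{norm}
Let $m$ be a power of $p$. There are a finite $p$-group $P$, an epimorphism $\lambda\colon P\onto C_p^m$ and a central subgroup $Z\le P$ of order $p$ such that $Z\le\langle x\rangle$ for all $x\in P\setminus\ker\lambda$.
\end{Lemma}
\begin{proof}
Consider the ring of skew polynomials over $\FF_{p^m}$ in a variable $\pi$, where $\pi a=a^p\pi$, and factor out $\pi^{m+1}$. Let $P$ be the group of elements $x=1+a_1\pi+\dots+a_m\pi^m$ of this ring. The map $\lambda(x)=a_1$ is an epimorphism onto the additive group of $\FF_{p^m}$, and $Z=1+\FF_p\pi^m$ is a central subgroup of order $p$. Since $m$ is a power of the characteristic,
\[
x^m=1+(x-1)^m=1+a_1^{1+p+\dots+p^{m-1}}\pi^m .
\]
The last coefficient is the norm of $a_1$ over $\FF_p$. So $x^m$ generates $Z$ whenever $a_1\ne0$.
\end{proof}

\begin{Prop}\label{fpf}
For every finite $p$-group $Q$ there are a finite $p$-group $\widetilde Q$, an epimorphism $\widetilde Q\onto Q$ with kernel $N$, and a non-zero $\FF_q[N]$-module $M$ such that
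\[
M^{\langle x\rangle\cap N}=0\qquad\text{for all }x\in\widetilde Q\setminus N .
\]
\end{Prop}
\begin{proof}
Write $Q=F/R$ with $F$ free of finite rank. Let $f\in F\setminus R$ have order $p^j$ modulo $R$, so that $j\ge1$. We first show that
\begin{equation}\label{primitive}
f^{p^j}\notin R^p[R,R].
\end{equation}
The group $\langle f\rangle R$ is free, so its epimorphism onto $\langle f\rangle R/R\cong\mathbb Z/p^j\mathbb Z$ lifts to a morphism into $\mathbb Z/p^{j+1}\mathbb Z$. The lift sends $f$ to a generator and $R$ into the subgroup of order $p$. It thus kills $R^p[R,R]$ but not $f^{p^j}$.

Take $P,\lambda,Z$ from Lemma \ref{norm}, with $m\ge d(R)$. Choose $\rho\colon R\to P$ such that $\lambda\rho$ maps a basis of $R$ to linearly independent elements. Then $\ker\lambda\rho=R^p[R,R]$. Let $z$ generate $Z$ and put $M=(z-1)\FF_q[P]$. This is a non-zero $P$-module. It is annihilated by $1+z+\dots+z^{p-1}$, so $M^Z=0$. Let $R$ act on $M$ through $\rho$. By \eqref{primitive} we have $Z\le\langle\rho(f^{p^j})\rangle$, and hence $f^{p^j}$ fixes no non-zero vector of $M$.

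Finally, let $J$ be the intersection of the conjugates of $\ker\rho$ in $F$. There are finitely many of them, and each is normal of $p$-power index in $R$. So $\widetilde Q=F/J$ is a finite $p$-group, and $N=R/J$ and $M$ are as required.
\end{proof}

\subsection{The varieties $\V_{p,q}$}
For a subgroup $X$ and an element $x$ of a group, $[X,x]$ is the subgroup generated by the commutators $[y,x]$ with $y\in X$. Recall that $G\in\V_{p,q}$ means that $G$ is a $\{p,q\}$-group with a normal Sylow $q$-subgroup $O$ such that
\begin{equation}\label{condition}
[C_O(x^p),x]\ \text{ is abelian}
\end{equation}
for every $p$-element $x$ of $G$. Condition \eqref{condition} is automatic if $O$ is abelian. In particular, $\V_{p,q}$ contains $C_q\wr C_p$ and all finite $p$-groups.

\begin{Lemma}\label{variety}
The class $\V_{p,q}$ is a variety, and $G_0=C_q\wr C_p$ is not extensible in it.
\end{Lemma}
\begin{proof}
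Closure under subgroups and finite direct products is clear. A $p$-element of a quotient of $G$ lifts to a $p$-element $x$ of $G$. By coprime action, $C_O(x^p)$ maps onto the corresponding centralizer in the quotient. So \eqref{condition} passes to quotients as well.

Suppose that $\FF_\ell[G_0]\rtimes G_0\in\V_{p,q}$ for a prime $\ell$, and let $O$ be its normal Sylow $q$-subgroup. Necessarily $\ell\in\{p,q\}$. If $\ell=p$, then $O$ centralizes the normal $p$-subgroup $\FF_p[G_0]$. This is false, since $G_0$ acts faithfully on it. So $\ell=q$. Let $x$ generate the top group $C_p$ of $G_0$, and let $y\ne1$ be a commutator of $x$ with an element of the base group of $G_0$. As $x^p=1$, the group in \eqref{condition} is $[O,x]$. It contains $y$ and the vector $x-1\in\FF_q[G_0]$. These two do not commute: the elements $1,x,y,yx$ of $G_0$ are distinct, so $(y-1)(x-1)\ne0$. This contradicts \eqref{condition}.
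\end{proof}

\begin{Lemma}\label{all twist}
Every member of $\V_{p,q}$ is twist-extensible in $\V_{p,q}$.
\end{Lemma}
\begin{proof}
Let $G=O\rtimes Q\in\V_{p,q}$, where $O$ and $Q$ are Sylow subgroups for $q$ and $p$. Take $\widetilde Q,N,M$ from Proposition \ref{fpf}, and form $H=O\rtimes\widetilde Q$, with $\widetilde Q$ acting through $Q$. Then $N$ centralizes $O$ and is the kernel of the natural epimorphism $H\onto G$. Put $W=\Ind_N^HM$. We show that $W\rtimes H\in\V_{p,q}$.

This group has the normal Sylow $q$-subgroup $WO$ and the Sylow $p$-subgroup $\widetilde Q$. So it suffices to check \eqref{condition} for $x\in\widetilde Q$. If $x\in N$, then $x$ centralizes $WO/W$, and $[WO,x]$ lies in the abelian group $W$.

Let $x\notin N$. A summand of $W$ has the form $so\otimes M$ with $s\in\widetilde Q$ and $o\in O$. Since $o$ centralizes $N$, the group $\langle x\rangle\cap N$ acts on this summand as $\langle s\inv xs\rangle\cap N$ acts on $M$, hence without non-zero fixed vectors. As $\langle x\rangle\cap N\le\langle x^p\rangle$, we get $W^{\langle x^p\rangle}=0$. Both $W$ and $O$ are normalized by $x$, and therefore
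\[
C_{WO}(x^p)=C_O(x^p).
\]
On $O$, the element $x$ acts like its image in $Q$. So $[C_O(x^p),x]$ is abelian, because $G\in\V_{p,q}$.
\end{proof}

\begin{Thm}\label{example}
The variety $\V_{p,q}$ is freely indexed and Hall. It is neither arboreous nor locally extensible.
\end{Thm}
\begin{proof}
The first assertion follows from Lemma \ref{all twist} and Theorem \ref{Hall thm}. The second follows from Lemmas \ref{variety} and \ref{le} together with Theorem \ref{arboreous thm}.
\end{proof}

The failure of the product theorem is visible over every alphabet with at least two letters.

\begin{Cor}\label{topology}
Let $F$ be a free group of finite rank at least two, equipped with the pro-$\V_{p,q}$ topology.
\begin{enumerate}
\item The topology is Hausdorff, and every $\V_{p,q}$-extendible subgroup of $F$ is closed.
\item There are finitely generated closed subgroups $K_1,K_2\le F$ such that $K_1K_2$ is not closed.
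\item The open subgroups of the completion of $F$ satisfy the Schreier formula. Its Cayley graph has the Hall property but is not tree-like.
\end{enumerate}
\end{Cor}
\begin{proof}
Write $\V=\V_{p,q}$. Free groups are residually $p$-groups, so the topology is Hausdorff. By Theorems \ref{example} and \ref{known}, it remains to find two $\V$-extendible subgroups of $F$ whose product is not closed.

By Proposition \ref{no dissolver}, for a suitable alphabet $A$ the $A$-generated group $L=(C_q\wr C_p)^2\times C_p$ has no dissolver in $\V$. There are only finitely many constellations in $\Gamma(L)$, and $\V$ is closed under subdirect products. Hence some constellation $(\Xi,g,\Theta)$ is dissolved by no $A$-generated member of $\V$. Let $K_1,K_2\le F(A)$ consist of the labels of the closed paths at $1$ in $\Xi$ and in $\Theta$, respectively. The labels of the paths $1\to g$ in these graphs form cosets $K_1u$ and $K_2v$. The two cosets are disjoint, since a common reduced word would label a path $1\to g$ in $\Xi\cap\Theta$. But their images meet under every morphism from $F(A)$ to a member of $\V$. So $uv\inv\notin K_1K_2$, while every such morphism maps $uv\inv$ into the image of $K_1K_2$.

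Choose a normal subgroup $F'$ of $F$ of $p$-power index and of rank at least $|A|$. A spanning tree of $\Gamma(F/F')$ determines a basis of $F'$, and we identify $A$ with part of this basis. Then $K_1$ and $K_2$ become subgroups of $F$, and by the preceding paragraph $K_1K_2$ is not closed in $F$.

Extend $F(A)\onto L$ to $F'$ by sending the other basis elements to $1$, and let $R$ be the kernel. The transition group of the Schreier graph $\Sigma$ of $R$ in $F$ embeds in $L\wr(F/F')$. This wreath product is a $\{p,q\}$-group with an abelian normal Sylow $q$-subgroup, so it lies in $\V$. The graph $\Sigma$ arises from the Cayley graph of $L$, taken with respect to the basis of $F'$, by expanding every vertex to a copy of the spanning tree. This expansion turns $\Xi$ and $\Theta$ into connected subgraphs of $\Sigma$ whose closed paths at the base point represent exactly $K_1$ and $K_2$. Hence $\Sigma$ contains the Stallings graphs of $K_1$ and $K_2$, and both subgroups are $\V$-extendible.
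\end{proof}

\subsection{Discussion and Problems}
Corollary \ref{topology} answers Problems 3 and 4 of \cite{AB} in the negative. Every variety is a formation, so Theorem \ref{example} and the examples of \cite{AB} together show that, for formations, neither of the properties arboreous and freely indexed implies the other. The members of $\V_{p,q}$ involve two primes and have Fitting length at most two. Neither number can be lowered, since the four properties agree for varieties of supersolvable groups \cite{AS3}.

For non-solvable varieties our results are not complete. In Lemma \ref{key}, the solvability of $R$ is used to make the primitive action affine and to show that the derivation $\varepsilon$ is inner. We have not been able to remove this hypothesis, and two questions remain.

\begin{Problem}
Let $\V$ be an arboreous variety generated by groups with trivial solvable radical. Must $\V$ be locally extensible?
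\end{Problem}

\begin{Problem}
Does Theorem \ref{Hall thm} hold for varieties containing non-solvable groups?
\end{Problem}

\end{document}
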